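\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\W{\mathcal{W}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\p{\partial}
\def\lep{|\log\ep|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}{Theorem}

\title{Annihilation and the Mean-Field Limit of Signed Ginzburg-Landau Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean-field model of Chapman, Rubinstein, Schatzman and E for Ginzburg-Landau vortices of both signs postulates that opposite vorticities cancel as soon as they meet. We prove that this model is not the limit of the vortex dynamics. For independent initial positions, every limit solves a two-species system with an integrable annihilation rate, and no limit is a bounded solution of the model if the initial vorticity has a front. For vortices placed on concentric rings we solve the annihilation problem exactly. Independent rotations of the rings lead, for all times, to Langevin's recombination law. Other rotations produce an infinite-dimensional family of limits from the same initial vorticity. The results are proved for point vortices with annihilation, and they hold for the Ginzburg-Landau heat flow when the number of vortices diverges slowly.
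\end{abstract}

\section{Introduction}

\subsection{Motivation}
We study the heat flow of the Ginzburg-Landau energy
\[
E_\ep(u)=\int_{\R^2}e_\ep(u),\qquad e_\ep(u)=\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\ep^2},
\]
for maps $u:\R^2\to\mathbb C$ with $N$ vortices of degree $+1$ and $N$ vortices of degree $-1$. On the time scale of their collective motion, it reads
\begin{equation}\label{gl}
\frac{4\pi N}{\lep}\,\p_tu=\Delta u+\frac{u(1-|u|^2)}{\ep^2}.
\end{equation}
The Jacobian $Ju=\det\nabla u$ counts the vortices with their signs, and the energy counts them without signs.

Serfaty and Tice \cite{st} looked for an intrinsic way to count vortices when their number is unbounded, and found one in the norm of $\nabla u$ in the Lorentz space $L^{2,\infty}$. The hard case in their work is that of many nearby vortices whose positive and negative degrees compensate. We are concerned with the dynamical side of this difficulty. Does the flow \eqref{gl} remove such compensations, so that the vorticity alone describes a large system?

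For fixed $N$ and $\ep\to0$, the positions $a_i$ of the vortices, of degrees $d_i=\pm1$, obey
\begin{equation}\label{ode}
\dot a_i=\frac{d_i}{N}\sum_{j\ne i}d_j\,\K(a_i-a_j),\qquad \K(x)=\frac{x}{2\pi|x|^2}.
\end{equation}
Two opposite vortices that collide are removed. We call a solution {\it simple} if all its collisions are of this binary kind. If $(t_l,y_l)$ are the times and places of the collisions, we set
\[
\rho^N_\pm(t)=\frac1N\sum_{d_i=\pm1}\delta_{a_i(t)},\qquad q^N=\frac1N\sum_l\delta_{(t_l,y_l)}.
\]
Sums over $i$ always run over the surviving vortices. With or without the index $N$, we write
\[
\mu=\rho_+-\rho_-,\qquad m=\rho_++\rho_-,\qquad F=\K*\mu .
\]

The classical description of the limit $N\to\infty$ is due to E \cite{e} and to Chapman, Rubinstein and Schatzman \cite{crs}. Without magnetic field it is the equation
\begin{equation}\label{crs}
\p_t\mu+\dv(|\mu|F)=0.
\end{equation}
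The factor $|\mu|$ expresses the assumption that the two signs never coexist.

For vortices of one sign, \eqref{crs} was derived from \eqref{ode} by Lin and Zhang \cite{lz}. It was derived from the Ginzburg-Landau flow by Kurzke and Spirn \cite{ks} for slowly diverging $N$, and by Serfaty \cite{s17} for $N\ll\lep$. The signed equation was studied in \cite{mz,ams}, but to our knowledge its derivation has remained open. The closest results are the following.
\begin{itemize}
\item Van Meurs, Peletier and Po\v z\'ar \cite{mpp} derived the analogue of \eqref{crs} for charges confined to a line, where they cannot pass each other.
\item Garroni, van Meurs, Peletier and Scardia \cite{gmps} treated regularized signed particles without annihilation. They obtained the two-species system of Groma and Balogh \cite{gb} when the regularization vanishes slowly, and counterexamples made of trapped dipoles when it vanishes quickly.
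\item Van Meurs, Peletier and Slangen \cite{mps} studied planar signed charges with Brownian noise.
\end{itemize}

\subsection{Heuristics for a single encounter}\label{heur}
In an ambient field $F$, the relative position $z$ of two opposite vortices solves
\[
\dot z=2F-\frac2N\K(z).
\]
This is a uniform stream with a sink, which absorbs area at the rate $2/N$ whatever the value of $F$. A positive vortex that travels among negative ones, of number density $N\rho_-$, should thus be captured at the rate $2\rho_-$. This rate stays finite as $N\to\infty$, so the two populations should penetrate each other over macroscopic distances. In place of \eqref{crs} one then expects
\begin{equation}\label{two}
\p_t\rho_\pm\pm\dv(\rho_\pm F)=-q,
\end{equation}
with the annihilation rate
\begin{equation}\label{lang}
q=2\rho_+\rho_-.
\end{equation}
This is the law proposed by Langevin \cite{lan} for the recombination of ions. Rates of this form are also used for vortex pairs in superfluid films \cite{ahns}.

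The computation assumes that the vortices are not correlated at the scale $1/N$. Our proofs replace this assumption by a conservation law: away from collisions, the flow \eqref{ode} preserves volume, although it is a gradient flow.

\subsection{Main results}
Our first result is a mean-field limit through collisions.

\begin{thm}[Independent vortices]\label{t1}
Let $\rho_\pm^0$ be bounded probability densities with compact support. For each $N$, draw $N$ positive vortices with law $\rho_+^0$ and $N$ negative vortices with law $\rho_-^0$, all independently. Almost surely the solutions of \eqref{ode} are simple, and every subsequence has a further subsequence along which
\[
\rho_\pm^N(t)\rightharpoonup\rho_\pm(t)\ \text{ for all }t\ge0,\qquad q^N\rightharpoonup q .
\]
Every such limit satisfies
\[
\rho_\pm(t)\in L^1(\R^2),\qquad q\in L^1(\R_+\times\R^2),\qquad\int_0^\infty\!\!\int m|F|^2<\infty,
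\]
and is a weak solution of \eqref{two} with initial data $\rho_\pm^0$.
\end{thm}

The main point is that $q$ is a function, whereas \eqref{crs} concentrates annihilation on interfaces. We say that $\mu_0$ {\it has a front} if there is a point $x_0$ with $F_0(x_0)\neq0$ such that
\[
\mu_0(x_0-w)>0>\mu_0(x_0+w)
\]
for almost every small $w$ in some open cone containing $F_0(x_0)$. For $\mu_0\in C^1$ it suffices that $\mu_0=0$ and $F_0\cdot\nabla\mu_0<0$ at one point.

\begin{cor}[Failure of the signed model]\label{fail}
Suppose that $\rho_\pm^0$ are the positive and negative parts of a function $\mu_0$ that has a front. Almost surely, no limit $\mu$ in Theorem \ref{t1} is a bounded weak solution of \eqref{crs} on any interval $(0,T)$.
\end{cor}

No uniqueness or entropy condition for \eqref{crs} enters this statement.

In radial geometry we can identify the limits. We use the variable $s=\pi|x|^2$. Let $\mu_0$ be bounded and radial, positive for $0<s<s_0$, negative for $s_0<s<S$ and zero beyond, with $\int\mu_0^\pm=1$. Set
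\[
A_0(s)=\int_{-\infty}^s\mu_0^+,\qquad B_0(s)=\int_s^\infty\mu_0^-,\qquad \alpha_i=\frac{i-1/2}{M}\quad(1\le i\le M),
\]
where $\mu_0=0$ for $s<0$. We place a positive ring on each circle $A_0(s)=\alpha_i$ and a negative ring on each circle $B_0(s)=\alpha_j$. A {\it ring} consists of $L$ equally spaced vortices, so that $N=ML$. Each ring may be rotated by an arbitrary angle.

A {\it copula} is the distribution function $\Phi(\alpha,\beta)$ of a probability measure on $[0,1]^2$ with uniform marginals. For every copula, the system
\begin{equation}\label{ab}
\p_tA+Q\,\p_sA=0,\qquad\p_tB-Q\,\p_sB=0,\qquad Q=\Phi(A,B),
\end{equation}
with data $(A_0,B_0)$ has a unique global Lipschitz solution (Proposition \ref{exist}). We put $\mu^\Phi=\p_sQ$. Convergence of time-dependent measures refers to
\[
\dist(\nu,\nu')=\int_0^\infty e^{-t}\sum_n2^{-n}\min\big(1,|\langle\nu(t)-\nu'(t),\phi_n\rangle|\big)\,dt,
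\]
where $(\phi_n)\subset C_c^\infty(\R^2)$ is dense in $C_0(\R^2)$.

\begin{thm}[Rings]\label{t2}
There is a function $L_0(M)$ such that the following hold as $M\to\infty$ with $L\ge L_0(M)$.

1. Let the angles be independent and uniform. Then the solution of \eqref{ode} is simple with probability tending to one, and $\rho_\pm^N\to\rho_\pm$ in probability. Here
\[
\rho_+=B\,\p_sA,\qquad\rho_-=-A\,\p_sB,
\]
and $(A,B)$ solves \eqref{ab} with $\Phi=\alpha\beta$. These densities solve Langevin's system \eqref{two}--\eqref{lang} for all times. Their difference does not solve \eqref{crs} on any interval $(0,T)$.

2. For every copula $\Phi$, the angles can be chosen so that the solution is simple and $\mu^N\to\mu^\Phi$. Different copulas give different limits.
\end{thm}

The copula is the joint law of the labels of two vortices that annihilate each other. The largest copula, $\min(\alpha,\beta)$, gives a solution of \eqref{crs}. The smallest, $(\alpha+\beta-1)_+$, gives the Groma-Balogh system, which is \eqref{two} with $q=0$. Thus these two classical models are the extreme cases, and independence selects neither. Since all the limits have the same initial densities $\mu_0^\pm$, no evolution law for the macroscopic densities can hold for all approximating configurations.

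We finally return to \eqref{gl}. To a configuration we associate the initial datum
\begin{equation}\label{data}
u^0_\ep(z)=\prod_i\min\Big(1,\frac{|z-a_i|}\ep\Big)\Big(\frac{z-a_i}{|z-a_i|}\Big)^{d_i}.
\end{equation}
Its phase is $O(1/|z|)$ at infinity. We cut it off, at an energy cost of at most $1$, so that $u_\ep^0=1$ outside a disc independent of $\ep$.

\begin{thm}[The Ginzburg-Landau flow]\label{t3}
Consider a sequence of configurations as in Theorem \ref{t1} or \ref{t2}, and let $u_\ep$ solve \eqref{gl} with these data. There exists $N^*_\ep\to\infty$ such that, if $N=N_\ep\to\infty$ and $N_\ep\le N_\ep^*$, then
\[
\dist\Big(\frac{Ju_\ep}{\pi N},\mu^N\Big)+\dist\Big(\frac{e_\ep(u_\ep)}{\pi N\lep},m^N\Big)\to0\quad\text{in probability}.
\]
In particular, the limits of Theorem \ref{t2} are limits of \eqref{gl}. For the data of Corollary \ref{fail}, no subsequence of $Ju_\ep/(\pi N)$ converges in probability to a bounded weak solution of \eqref{crs}.
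\end{thm}

Two questions remain open. We expect \eqref{lang} to hold in the setting of Theorem \ref{t1}, but we prove it only for rings. Also, $L_0(M)$ and $N_\ep^*$ are not explicit, so we do not reach the full range of $N$ known for vortices of one sign.

\subsection{Plan}
Section 2 recalls facts on \eqref{ode} and its relation to \eqref{gl}. Section 3 follows volumes through collisions. Section 4 bounds the velocities, although each collision dissipates an infinite energy. Section 5 solves the ring model. The main results are proved in Section 6, using properties of \eqref{ab} that are established in Section 7.

\section{Reminders for the point vortex system}

All configurations below are neutral. We use the symmetrization familiar from \cite{delort,lz}. Between collisions,
\[
\frac d{dt}\sum_i\phi(a_i)=\frac1{2N}\sum_{i\ne j}d_id_j\big(\nabla\phi(a_i)-\nabla\phi(a_j)\big)\cdot\K(a_i-a_j),
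\]
and therefore
\begin{equation}\label{lip}
\Big|\frac d{dt}\sum_i\phi(a_i)\Big|\le N\|\nabla^2\phi\|_\infty .
\end{equation}
For $\phi=|x|^2$ the derivative is $-n/(2\pi N)$, where $n$ is the number of survivors. So if $\sum|a_i(0)|^2\le C_0N$, a simple solution satisfies
\begin{equation}\label{mom}
\sum_i|a_i(t)|^2+2\sum_{t_l\le t}|y_l|^2\le C_0N,
\end{equation}
and all its vortices have disappeared by the time $\pi C_0N^2$.

For the same reason, the first singular time $T^*$ of any solution is finite. By \eqref{lip}, the measure $\sum\delta_{a_i(t)}$ converges as $t\uparrow T^*$. The trajectories are continuous, so each of them has a limit, and at least two limits coincide. If $a_i$ and $a_j$ have a common limit shared by no other vortex, then $z=a_i-a_j$ satisfies
\begin{equation}\label{pair}
\frac d{dt}|z|^2=\frac{2d_id_j}{\pi N}+O(|z|).
\end{equation}
In particular $d_i=-d_j$.

The validity of \eqref{ode} beyond collisions was established by Bethuel, Orlandi and Smets \cite{bos1,bos2,bos3}, and by Serfaty \cite{s07} in bounded domains. We use the following case of the results of \cite{bos1,bos2,bos3}, and only in the proof of Theorem \ref{t3}.

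\begin{prop}\label{bos}
Fix a neutral configuration of $2N$ distinct vortices of degrees $\pm1$ for which the solution of \eqref{ode} is simple. Let $u_\ep$ solve \eqref{gl} with data such that $|u_\ep^0|\le1$, $u^0_\ep=1$ outside a fixed disc, $Ju_\ep^0\to\pi\sum d_i\delta_{a_i}$ and $E_\ep(u^0_\ep)\le2\pi N\lep+C$. Then, for all but finitely many $t$, as $\ep\to0$,
\[
\frac{Ju_\ep(t)}{\pi N}\to\mu^N(t),\qquad\frac{e_\ep(u_\ep(t))}{\pi N\lep}\to m^N(t)
\]
in the sense of distributions.
\end{prop}

For general data, the motion law of \cite{bos3} also contains a drift created by the low frequencies of the initial phase. It is absent when the data are constant outside a fixed disc.

\section{Volume bounds through collisions}

Since $\dv\K=0$ away from the origin, the right side of \eqref{ode} is divergence-free in configuration space. For Hamiltonian point vortices, invariance of volume is the classical way to exclude collisions \cite{dp}. Here collisions do occur, and we use it to bound their flux.

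\begin{lem}\label{flux}
Consider \eqref{ode} for a neutral system of at most $2N$ vortices with given degrees, starting from a configuration $X$. For Borel $h\ge0$,
\begin{equation}\label{liou}
\int_{\{T^*>t\}}h(X(t))\,dX\le\int h .
\end{equation}
For almost every $X$, exactly one pair collides at time $T^*$. Let $\mathcal C_{ij}$ be the set on which this pair is $(i,j)$. Denote by $y$ the collision point and by $X'$ the configuration of the other vortices at time $T^*$. Then
\begin{equation}\label{fl}
\int_{\mathcal C_{ij}}h(T^*,y,X')\,dX\le\frac2N\int h(t,y,X')\,dt\,dy\,dX'.
\end{equation}
\end{lem}

\begin{proof}
The first inequality is Liouville's theorem.

Restrict $X$ to a ball centered at the origin. This ball is forward invariant, and $T^*$ is bounded on it. If the collision is not that of a single pair, then the limit configuration belongs to one of finitely many linear subspaces $\Sigma$ of codimension $4$. For each collision point $y$, apply \eqref{lip} to $|x-y|^2$, cut off so as to vanish near the other limit points. This gives $\dist(X(t),\Sigma)^2\le CN(T^*-t)$ for $t$ near $T^*$, with $C$ universal.

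For small $\delta$, the trajectory therefore spends a time at least $\delta^2/(CN)$ in the $\delta$-neighborhood of $\Sigma$. That neighborhood has volume $O(\delta^4)$ in the ball. By \eqref{liou} and Fatou's lemma, the set of such $X$ has measure at most $\liminf_{\delta\to0}O(\delta^2)=0$.

For \eqref{fl} we may take $h$ continuous with compact support. Use the coordinates $z=a_i-a_j$ and $y=(a_i+a_j)/2$, which have Jacobian $1$. On $\mathcal C_{ij}$, \eqref{pair} gives
\[
h(T^*,y,X')=\lim_{\delta\to0}\frac2{\pi N\delta^2}\int_0^{T^*}h(t,y(t),X'(t))\,\mathbf 1_{|z(t)|<\delta}\,dt .
\]
By \eqref{liou}, the integral over $X$ of the last time integral is at most $\pi\delta^2\int h$. Fatou's lemma concludes the proof.
\end{proof}

In the rest of this section and in the next, the data are those of Theorem \ref{t1}, and constants may depend on $\rho^0_\pm$. For a surviving vortex $i$, let
\[
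n_i^r(t)=\frac1N\sum_{j\ne i}\frac{\mathbf 1_{|a_i-a_j|<r}}{|a_i-a_j|}.
\]

\begin{prop}\label{ld}
Almost surely, the solution is simple and its collision times are distinct. For all $T\ge1$ and $\eta>0$ there is $\delta>0$ such that, for all $N$ and $t\le T$, each of the following events has probability at most $e^{-N}$.

1. $q^N(E)\ge\eta$, for a given Borel set $E\subset[0,T]\times\R^2$ with $|E|\le\delta$.

2. $m^N(t)(E)\ge\eta$, for a given Borel set $E\subset\R^2$ with $|E|\le\delta$.

3. At least $\eta N$ vortices satisfy $n_i^r(t)>\eta$, for a given $r\le\delta$.
\end{prop}

\begin{proof}
Step 1. The initial law has density at most $C^N$. By \eqref{fl}, the law of the configuration after the first collision is absolutely continuous, so Lemma \ref{flux} can be iterated. This proves the first assertion.

Fix an ordered list of $p$ disjoint pairs, and consider the event that these are exactly the collisions in $[0,t]$. On this event, the iteration bounds the law of $(t_1,y_1,\dots,t_p,y_p,X(t))$ by $C^N(2/N)^p$ times Lebesgue measure on $\{t_1<\dots<t_p\}$. By \eqref{mom}, we may insert the Gaussian density $\gamma=\pi^{-1}e^{-|x|^2}$ at each $y_l$ and each $a_i(t)$, at the cost of another factor $C^N$.

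Let $\PP_p$ be the law of $p$ points with density $\gamma/T$ in $[0,T]\times\R^2$ and $2N-2p$ points with density $\gamma$ in $\R^2$, all independent. There are at most $N^{2p}$ lists, and $\sum_pN^{2p}(2/N)^pT^p/p!\le e^{2NT}$. Hence
\begin{equation}\label{dom}
\PP(\mathcal A)\le C_T^N\max_{p\le N}\PP_p(\mathcal A)
\end{equation}
for every event $\mathcal A$ that depends only on the set of collisions $(t_l,y_l)$ in $[0,t]$ and the set of positions at time $t$.

\medskip
Step 2. Under $\PP_p$, the events in items 1 and 2 have probability at most $4^N\delta^{\eta N}$. These items thus follow from \eqref{dom}, with $t=T$ in the first case.

\medskip
Step 3. For item 3, split the surviving vortices at random into two groups $I$ and $J$, and define
\[
n^J(x)=\frac1N\sum_{j\in J}\frac{\mathbf 1_{|x-a_j|<r}}{|x-a_j|}.
\]
If $n_i^r>\eta$, then by symmetry we have $i\in I$ and $n^J(a_i)\ge\eta/2$ with probability at least $1/4$. So on the event in item 3, some splitting has at least $\eta N/4$ such indices.

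Now fix the splitting and the points in $J$. Since $\int n^J\le4\pi r$, the set $\{n^J\ge\eta/2\}$ has Gaussian measure at most $8r/\eta$. Summing over splittings and subsets of $I$, we bound the $\PP_p$-probability by $16^N(8r/\eta)^{\eta N/4}$. We conclude by \eqref{dom}.
\end{proof}

\section{The dissipation away from collisions}

Let $g=-\frac1{2\pi}\log|x|$ and
\[
\W=\frac1{2N^2}\sum_{i\ne j}d_id_j\,g(a_i-a_j),
\]
so that $\dot a_i=-N\nabla_{a_i}\W$. This energy tends to $-\infty$ at each collision. We remove from it the last stage of each collision, during which the vortices hardly move.

\begin{prop}\label{diss}
For large $N$, with probability at least $1-2e^{-N}$, we can write $\dot a_i=v_i+w_i$ with
\[
\int_0^\infty\frac1N\sum_i|v_i|^2\,dt\le C,\qquad\int_0^\infty\frac1N\sum_i|w_i|\,dt\le\frac C{N^2}.
\]
At each time, $w_i$ is either zero or the term of \eqref{ode} due to a single vortex at distance at most $2N^{-2}$ from $a_i$.
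\end{prop}

\begin{proof}
Step 1. Let $r_l$ be the smallest of the following numbers: $1$, $\sqrt{t_l}$, the distances from $y_l$ to the earlier collision points, and the distances from $y_l$ to the vortices that survive time $t_l$. We claim that
\begin{equation}\label{rl}
\EE\prod_{l=1}^Nr_l^{-1}\le N^{CN}.
\end{equation}

Let $Z_n$ be the supremum of the integral of $\prod r_l^{-1}$ over the configurations of $n$ pairs with $\sum|a_i|^2\le C_0N$. The product runs over their $n$ future collisions. The supremum is taken over the starting time and over sets of at most $N-n$ earlier collision points.

At the first collision we have $r^{-1}\le1+t^{-1/2}+\sum_p|y-p|^{-1}$, with at most $3N$ points $p$. The variable $y$ ranges over a disc of radius $C\sqrt N$, and $t$ over an interval of length $CN^2$. So the integral of $r^{-1}$ in $(t,y)$ is at most $N^C$, uniformly in $X'$. Summing \eqref{fl} over the pairs gives $Z_n\le N^CZ_{n-1}$, and $Z_0=1$. This proves \eqref{rl}. By Markov's inequality, outside an event of probability $e^{-N}$,
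\begin{equation}\label{logs}
\sum_l\log(1/r_l)\le CN\log N .
\end{equation}

Next, let $D\ge1$ bound the diameter of the initial supports. By H\"older's inequality and independence,
\[
\EE\prod_{i\ne j}\Big(\frac D{|a_i-a_j|}\Big)^{1/2N}\le\prod_i\Big(\EE\prod_{j\ne i}\frac D{|a_i-a_j|}\Big)^{1/2N}\le C^N
\]
at time $0$. Hence $\W(0)\le C$ outside an event of probability $e^{-N}$.

\medskip
Step 2. Set $\delta_l=r_l/N^2$ and $\tau_l=\delta_l^2/N^2$. We call $[t_l-\tau_l,t_l)$ the window of the $l$-th pair. It is contained in $(0,t_l)$.

Choose $\phi\ge0$ equal to $1$ on the annulus $\{\delta_l\le|x-y_l|\le r_l/2\}$, supported in $\{\delta_l/2<|x-y_l|<r_l\}$, and with $|\nabla^2\phi|\le C\delta_l^{-2}$. The sum $\sum\phi(a_i)$ tends to $0$ as $t\uparrow t_l$, and it does not jump at earlier collisions. By \eqref{lip}, it is at most $C/N<1$ in the window. So the annulus stays empty during the window. No collision takes place inside it before $t_l$, so its inner disc contains exactly the $l$-th pair.

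During the window, let $w_i$ be the mutual term in the velocities of these two vortices. Set $w_i=0$ at all other times, and $v_i=\dot a_i-w_i$. In the window we have $|v_i|\le C/r_l$, and the separation $z$ of the pair satisfies
\[
\frac d{dt}|z|^2=-\frac2{\pi N}+O\Big(\frac{\delta_l}{r_l}\Big)=-\frac2{\pi N}\big(1+O(1/N)\big).
\]
Thus $|z|^2$ is comparable to $(t_l-t)/N$. It follows that
\begin{equation}\label{win}
\int|w_i|\,dt\le C\delta_l,\qquad\int|v_i||w_i|\,dt\le\frac C{N^2},\qquad|z(t_l-\tau_l)|\ge c\,r_lN^{-4}.
\end{equation}

\medskip
Step 3. Define $\tilde\W$ by deleting from $\W$ the mutual term of each pair during its window. Then
\[
\frac d{dt}\tilde\W=-\frac1N\sum_iv_i\cdot(v_i+w_i).
\]
When a window opens, $\tilde\W$ jumps by $g(z)/N^2\le CN^{-2}\log(N/r_l)$. At a collision it is continuous, because the interactions of the two colliding vortices with the others cancel. It equals $\W(0)$ at time $0$, and it vanishes after the last collision. By \eqref{win} and \eqref{logs},
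\[
\int_0^\infty\frac1N\sum_i|v_i|^2\,dt\le\W(0)+\frac C{N^2}\sum_l\log\frac N{r_l}+\frac C{N^2}\le C.\qedhere
\]
\end{proof}

\section{Rings and their matchings}

\subsection{The encounter of two rings}
The flow preserves the symmetry under rotation by $2\pi/L$. Represent the $i$-th ring by one of its vortices $z_i\in\mathbb C$, and set
\[
\zeta_i=L\log z_i=x_i+\mathrm i\theta_i,\qquad\theta_i\in\R/2\pi\mathbb Z,\qquad s_i=\pi|z_i|^2.
\]
Summing \eqref{ode} over the $L$-th roots of unity gives
\begin{equation}\label{ring}
\dot\zeta_i=\frac L{2Ms_i}\,G_i,\qquad\dot s_i=\frac{\mathrm{Re}\,G_i}M,\qquad G_i=\frac{L-1}{2L}+d_i\sum_{j\ne i}d_j\,\overline{c(\zeta_i-\zeta_j)},
\end{equation}
where $c(\zeta)=(1-e^{-\zeta})^{-1}$. For $|x|\ge1$,
\begin{equation}\label{far}
c(x+\mathrm i\theta)=\mathbf 1_{x>0}+O(e^{-|x|}).
\end{equation}

Suppose that a positive ring $i$ meets a negative ring $j$ near $s$, far from the other rings. Let $k\ge0$ be the sum of the signs of the rings inside both. We call $k$ the {\it level} of the meeting. In the time variable $\tau=Lt/(2Ms)$, as $L\to\infty$, the sum $\zeta_i+\zeta_j$ is constant and $\zeta=\zeta_i-\zeta_j$ solves
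\begin{equation}\label{scat}
\frac{d\zeta}{d\tau}=2k-\overline{\coth(\zeta/2)}.
\end{equation}

\begin{lem}\label{enc}
Consider the orbit of \eqref{scat} that comes from $x=-\infty$ with angle $\theta\in(0,2\pi)$.

1. Let $k\ge1$ and $I_k=\big(\frac{2\pi}{2k+1},\,2\pi-\frac{2\pi}{2k+1}\big)$. If $\theta\in I_k$, the orbit goes to $x=+\infty$ with angle
\[
\theta'=\frac{(2k+1)\theta-2\pi}{2k-1}.
\]
If $\theta\notin\overline{I_k}$, it reaches the pole in finite time.

2. If $k=0$ and $\theta\ne\pi$, the orbit reaches the pole in finite time.
\end{lem}

\begin{proof}
The strip $0<\mathrm{Im}\,\zeta<2\pi$ is invariant. On it the equation is $d\zeta/d\tau=\overline{f'(\zeta)}$, where
\[
f=2k\zeta-2\log\sinh(\zeta/2),\qquad\arg\sinh(\zeta/2)\in(0,\pi).
\]
So $\mathrm{Re}f$ increases and $\mathrm{Im}f$ is conserved. The orbit therefore tends to a pole, to a zero of $f'$, or to $x=+\infty$. Its value of $\mathrm{Im}f$ is $(2k+1)\theta-2\pi$.

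Let $k\ge1$. At $x=+\infty$ we have $\mathrm{Im}f=(2k-1)\theta'\in[0,(4k-2)\pi]$. At the poles $0$ and $2\pi\mathrm i$, the limiting values lie in $[-2\pi,0]$ and $[(4k-2)\pi,4k\pi]$. At the zeros of $f'$ the values are $0$ and $(4k-2)\pi$. Comparing these values proves item 1.

If $k=0$, the field points to the left for large $x$. The only zero of $f'$ is $\mathrm i\pi$, where $\mathrm{Im}f=-\pi$. This proves item 2. In both cases $\frac d{d\tau}|\zeta|^2\to-4$ at the pole, which is thus reached in finite time.
\end{proof}

We call $\theta=0$, the endpoints of $I_k$, and $\theta=\pi$ when $k=0$ the {\it exceptional} values. The map $\theta\mapsto\theta'$ is affine from $I_k$ {\it onto} $(0,2\pi)$. In other words, the stream closes up behind the sink. This fact makes the model solvable.

\subsection{The sheet process}
We now define the limit of \eqref{ring} as $L\to\infty$. Each ring becomes a {\it sheet}, which has a position $s_i$, a sign $d_i$ and an angle $\theta_i$. Let
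\[
Q^M(t,s)=\frac1M\sum_{s_i(t)<s}d_i .
\]
Between meetings the angles are constant, and $\dot s_i$ is $d_i$ times the average of the two one-sided values of $Q^M$ at $s_i$. When a positive sheet $i$ meets a negative sheet $j$, we apply Lemma \ref{enc} to $\theta=\theta_i-\theta_j$. If the orbit reaches the pole, both sheets are removed. Otherwise they cross, and their angles change by $\pm(\theta'-\theta)/2$.

Initially $Q^M\ge0$. Crossings occur only at levels $k\ge1$, so this property persists. Hence positive sheets move outward and negative sheets move inward, with speed at least $1/(2M)$, and neighboring sheets of the same sign move apart.

Sheets that are about to meet have strictly decreasing velocities in the radial order. So every meeting involves exactly two sheets, of opposite signs. Each pair meets at most once. As long as sheets remain, the innermost is positive and the outermost is negative, so another meeting takes place. The process thus ends with all sheets removed.

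Label the positive and negative sheets by the indices $i$ and $j$ of their initial circles. The {\it matching} is the permutation $\sigma$ such that the positive sheet $i$ is removed together with the negative sheet $\sigma(i)$. The trajectories are determined by $\sigma$.

\begin{prop}\label{law}
Let the initial angles be independent and uniform. Almost surely no exceptional value occurs. Every permutation $\sigma$ is the matching with probability
\begin{equation}\label{ewens}
\PP(\sigma)=2^{-n_0(\sigma)}\prod_{i=1}^M\frac2{2i-1}\le\frac{2\sqrt M}{M!},
\end{equation}
where $n_0(\sigma)$ is the number of meetings at level $0$.
\end{prop}

\begin{proof}
We claim that, given the outcomes of the past meetings, the angles of the surviving sheets are independent and uniform. We argue by induction, treating simultaneous meetings in any order. The past outcomes determine the next pair $(i,j)$.

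If this pair is removed, we condition only on $\theta_i-\theta_j$, which does not affect the law of the other angles. If it crosses, the map
\[
(\theta_i,\theta)\mapsto\big(\theta_i+(\theta'-\theta)/2,\ \theta'\big)
\]
sends the uniform law on $(\R/2\pi\mathbb Z)\times I_k$ to the uniform law on the torus. This proves the claim. Consequently a meeting at level $k\ge1$ is a crossing with conditional probability $\frac{2k-1}{2k+1}$, and a removal with conditional probability $\frac2{2k+1}$.

Fix $\sigma$, and follow the rule that $i$ and $j$ are removed when they meet if and only if $j=\sigma(i)$. We check that this rule never requires a crossing at level $0$. Under the rule, each surviving positive sheet lies inside its partner, so
\begin{equation}\label{straddle}
MQ^M(t,s)=\#\{i\text{ surviving}:\ s_i^+(t)<s<s^-_{\sigma(i)}(t)\}.
\end{equation}
If $i$ is about to meet $j\ne\sigma(i)$, the pair containing $i$ and the pair containing $j$ both straddle the gap between them. Thus $k+1\ge2$, as required.

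The sum of the signs inside the positive sheet $i$ is initially $i-1$. It drops by one at each crossing of this sheet and does not change otherwise. If the sheet is removed at level $k$, the probabilities of its crossings multiply to
\[
\prod_{k'=k+1}^{i-1}\frac{2k'-1}{2k'+1}=\frac{2k+1}{2i-1}.
\]
Including the removal, we get $\frac2{2i-1}$ if $k\ge1$ and $\frac1{2i-1}$ if $k=0$. The product over $i$ is \eqref{ewens}. The inequality follows from $\prod_{i\le M}\frac{2i}{2i-1}\le2\sqrt M$.
\end{proof}

\begin{lem}\label{toSheets}
Fix $M$ and initial values $\theta_i$ for which no exceptional value occurs in the sheet process. For large $L$, the solution of \eqref{ode} is simple and has the same matching. As $L\to\infty$, its collision times and its trajectories $s_i(t)$ converge to those of the sheets.
\end{lem}

\begin{proof}
We argue by induction on the meeting times. Suppose that all $(s_i,\theta_i)$ converge at some time between two of them, and fix a large $R$.

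As long as all $|x_i-x_j|\ge R$, formulas \eqref{ring} and \eqref{far} show that $\dot s_i$ differs from the velocity of the sheet by $O(e^{-R})+O(1/L)$. Until shortly after the next meeting time, two rings that do not meet at that time therefore stay at a distance of order $L$ in $x$. Their effect on each other's angle is $O(Le^{-cL})$.

For a pair that does meet, we have $\dot x_i-\dot x_j\ge cL$ and
\[
|\dot\theta_i|+|\dot\theta_j|\le CLe^{-|x_i-x_j|}+O(Le^{-cL})
\]
while $|x_i-x_j|\ge R$. So their angles change by $O(e^{-R})+o(1)$ before $x_i-x_j$ reaches $-R$.

From then on, in the variable $\tau$, their equations converge to \eqref{scat}, uniformly on compact sets away from the pole. Since the incoming angle is not exceptional, for large $R$ the outcome is that of Lemma \ref{enc}. There are two cases.
\begin{itemize}
\item The pair reaches $x_i-x_j=R$ in a time $t$ of order $1/L$, with angles within $O(e^{-R})+o(1)$ of the predicted ones. It then separates, with the same estimates as before the meeting.
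\item The pair enters a small disc around the pole in a time of order $1/L$. There \eqref{ring} gives $\frac d{d\tau}|\zeta|^2\le-1$ for all large $L$. So the two rings collide, in $L$ binary collisions at distinct points.
\end{itemize}
Letting $L\to\infty$ and then $R\to\infty$ completes the induction step.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t1}}
Step 1. By Hoeffding's inequality \cite{hoef} and the Borel-Cantelli lemma, $\rho_\pm^N(0)\rightharpoonup\rho^0_\pm$ almost surely. Consider rational values of $T,\eta,t,r$, and sets $E$ that are finite unions of open rational boxes. Almost surely, for each such choice allowed by Proposition \ref{ld} and for all large $N$:
\begin{itemize}
\item the conclusion of Proposition \ref{diss} holds;
\item the events in items 1 and 2 of Proposition \ref{ld} do not occur;
\item the event in item 3 occurs for a set of times in $[0,T]$ of measure at most $\eta$.
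\end{itemize}
For the last point, Fubini's theorem and Markov's inequality bound the probability of failure by $Te^{-N}/\eta$. We fix a realization with these properties.

\medskip
Step 2. By \eqref{mom}, all our measures are tight in space. Extract a weak limit $q$ of $q^N$. By lower semicontinuity, $q(E)\le\eta$ for the open sets $E$ above. Every compact null set is contained in such a set, so $q\in L^1$.

For $\phi\in C_c^\infty(\R^2)$ and $t'<t$,
\begin{equation}\label{weak}
\langle\rho^N_\pm(t)-\rho_\pm^N(t'),\phi\rangle+\int_{(t',t]\times\R^2}\phi\,dq^N=\int_{t'}^t\frac1N\sum_{d_i=\pm1}\nabla\phi(a_i)\cdot(v_i+w_i).
\end{equation}
The right side is at most $C|t-t'|^{1/2}+o(1)$ in absolute value, and $q$ charges no time slice. So along a subsequence, $\rho_\pm^N(t)$ converges for every $t$ to a weakly continuous limit $\rho_\pm(t)$. The bound $m(t)(E)\le\eta$ holds for rational $t$. It extends to all $t$ by lower semicontinuity. Hence $\rho_\pm(t)\in L^1$.

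\medskip
Step 3. It remains to identify the flux in \eqref{weak}. Let
\[
\K_r(x)=\frac x{2\pi\max(|x|,r)^2},\qquad F_r^N=\K_r*\mu^N,\qquad F_r=\K_r*\mu .
\]
For each $t$, $F_r^N\to F_r$ uniformly as $N\to\infty$. Also $F_r\to F$ in $L^1_{\mathrm{loc}}$ as $r\to0$. If $2N^{-2}<r$, then
\[
|v_i-d_iF_r^N(a_i)|\le n_i^r .
\]
Let $\Xi$ be bounded and Lipschitz. By Step 1, for $r\le\delta(\eta,T)$ and large $N$,
\[
\int_0^T\frac1N\sum_i\big|\Xi(v_i)-\Xi(d_iF_r^N(a_i))\big|\,dt\le C(\Xi,T)\,\eta .
\]
Let $N\to\infty$, then $r\to0$, using $\rho_\pm\in L^1$, and finally $\eta\to0$. For every bounded continuous $\psi$ we obtain
\[
\int_0^T\frac1N\sum_{d_i=\pm1}\psi(t,a_i)\,\Xi(v_i)\,dt\to\int_0^T\!\!\int\psi\,\Xi(\pm F)\,\rho_\pm .
\]
Taking $\Xi(v)=\min(|v|^2,R^2)$ and letting $R,T\to\infty$ gives $\iint m|F|^2\le C$. Now take for $\Xi$ the projection onto the disc of radius $R$. By the two $L^2$ bounds, removing this truncation costs at most $C/R$ on each side. We can thus pass to the limit in \eqref{weak}, which gives \eqref{two}. \qed

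\subsection{Proof of Corollary \ref{fail}}
Suppose that a limit $\mu$ is bounded and solves \eqref{crs} on $(0,T)$. Since $\mu$ is integrable and weakly continuous in time, $F$ is bounded and continuous on $[0,T]\times\R^2$. In space it is log-Lipschitz and belongs to $W^{1,p}_{\mathrm{loc}}$ for all $p<\infty$, uniformly in time.

Comparing \eqref{two} and \eqref{crs}, we get $\dv\big((m-|\mu|)F\big)=0$ for almost every $t$. Write $F=\nabla h$, where $h$ is $C^1$ and grows at most linearly. Test with $h\chi(\cdot/R)$, where $\chi$ is a cutoff function. Since $m-|\mu|\in L^1$, letting $R\to\infty$ gives
\[
\int(m-|\mu|)\,|F|^2=0 .
\]
Choose a neighborhood $U$ of $(0,x_0)$ in $[0,T)\times\R^2$ on which $F\ne0$. Then $\rho_\pm=\mu^\pm$ in $U$. In particular, these densities are bounded in $U$ and $\rho_+\rho_-=0$ there.

By the renormalization theorem of DiPerna and Lions \cite{dl}, for $b\in C^1$ we have in $U$
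\[
\p_tb(\rho_\pm)\pm\dv\big(b(\rho_\pm)F\big)=\pm\big(b(\rho_\pm)-\rho_\pm b'(\rho_\pm)\big)\mu-b'(\rho_\pm)\,q .
\]
Here we use that $q\in L^1$. Take $b(\rho)=\delta\tanh(\rho/\delta)$ and let $\delta\to0$. We find that $q=0$ almost everywhere on $\{\rho_\pm=0\}$. Hence $q=0$ in $U$.

Near $(0,x_0)$, the densities $\rho_\pm$ are therefore the images of $\mu_0^\pm$ under the flows of $\pm F$. This follows from the uniqueness theorem of \cite{dl} and the finite speed of propagation. These flows and their inverses preserve null sets, because $\dv F$ is bounded.

Let $\eta$ and $t$ be small, and let $|x-x_0|<\eta t$. The backward trajectory of $\pm F$ from $(t,x)$ ends at $x\mp tF_0(x_0)+o(t)$. By the definition of a front, this point lies in a cone where $\mu_0^\pm>0$ almost everywhere. So $\rho_+$ and $\rho_-$ are both positive on a subset of $U$ of positive measure, which is a contradiction. \qed

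\subsection{Proof of Theorems \ref{t2} and \ref{t3}}
For a permutation $\sigma$, let
\[
\Phi_\sigma(\alpha,\beta)=\frac1M\#\{i:\ \alpha_i\le\alpha,\ \alpha_{\sigma(i)}\le\beta\}.
\]

\begin{proof}[Proof of Theorem \ref{t2}]
We regard each sheet as the uniform measure of mass $1/M$ on its circle. By Proposition \ref{law}, for each $\sigma$ we can fix non-exceptional angles with matching $\sigma$. By Lemma \ref{toSheets}, we can choose $L_0(M)$ so that, for $L\ge L_0(M)$, the solution of \eqref{ode} is simple and $\rho_\pm^N$ are within $1/M$ of the sheet measures. We require this for each of these $M!$ choices of angles, and also with probability at least $1-1/M$ for uniform angles. It then suffices to consider the sheets.

For a uniform permutation, $M\Phi_\sigma(\alpha,\beta)$ is hypergeometric. By \cite{hoef}, it deviates from its mean by more than $M^{2/3}$ with probability at most $2\exp(-2M^{1/3})$. A union bound over the $M^2$ grid points and \eqref{ewens} show that, for the random matching, $\Phi_\sigma\to\alpha\beta$ uniformly, in probability. Item 1 now follows from Proposition \ref{limit} and Lemma \ref{props}.

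Every copula is a uniform limit of functions $\Phi_{\sigma_M}$, as in the theory of permutation limits \cite{hkm}. Indeed, sample $M$ independent points from it, let $\sigma_M$ pair the ranks of their two coordinates, and apply the Glivenko-Cantelli theorem. Item 2 follows from the same two statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The data \eqref{data} satisfy the hypotheses of Proposition \ref{bos}. So for fixed $N$, on the event that the solution is simple, both distances tend to $0$ as $\ep\to0$. Choose $\ep_N\downarrow0$ such that, for $\ep\le\ep_N$, their sum exceeds $1/N$ on a part of this event of probability at most $1/N$. Then take $N_\ep^*=\max\{N:\ep\le\ep_N\}$.

If a subsequence of $Ju_\ep/(\pi N)$ converges in probability, then $\mu^N$ converges almost surely to the same limit along a further subsequence. The last assertion thus follows from Corollary \ref{fail}.
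\end{proof}

\section{The radial system}

\subsection{Existence and properties}
System \eqref{ab} is a diagonal hyperbolic system with monotone data, a class studied in \cite{em}. We need Lipschitz bounds that are uniform over all copulas. Let $\Lambda=\|\mu_0\|_\infty$. Recall that a copula is nondecreasing and $1$-Lipschitz in each variable, and that $\p_\alpha\p_\beta\Phi\ge0$.

\begin{prop}\label{exist}
System \eqref{ab} has a unique solution with values in $[0,1]^2$ that is Lipschitz on every strip $[0,T]\times\R$. It satisfies
\[
|\p_sQ|\le\Lambda,\qquad0\le\p_sA\le\Lambda e^{\Lambda t},\qquad0\le-\p_sB\le\Lambda e^{\Lambda t}.
\]
Moreover, $Q(t,s)>0$ exactly when $0<s<S$.
\end{prop}

\begin{proof}
First let $\Phi$, $A_0$ and $B_0$ be smooth. A smooth solution exists locally in time, and monotonicity is preserved. Define the nonnegative functions
\[
\rho_+=\p_\alpha\Phi\,\p_sA,\qquad\rho_-=-\p_\beta\Phi\,\p_sB,\qquad q=-2Q\,\p_\alpha\p_\beta\Phi\,\p_sA\,\p_sB .
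\]
Then $\p_sQ=\rho_+-\rho_-$. Differentiating \eqref{ab} gives
\[
(\p_t\pm Q\p_s)\rho_\pm=\mp\rho_\pm(\rho_+-\rho_-)-q .
\]
So the supremum of $\max(\rho_+,\rho_-)$ does not increase, and $|\p_sQ|\le\Lambda$. The bounds on $\p_sA$ and $\p_sB$ follow along characteristics, and the solution is global.

In general, mollify the data and replace $\Phi$ by its Bernstein polynomials, which are smooth copulas. The bounds are uniform, so we can pass to the limit.

A Lipschitz solution is constant along its characteristics. Hence the difference $\Delta(t)$ of two solutions, in the supremum norm, satisfies $\Delta(t)\le C\int_0^t\Delta$. This gives uniqueness. Finally, $|\p_tQ|\le C_TQ$ on $[0,T]$, so the set $\{Q>0\}$ does not depend on time.
\end{proof}

Let $X^+(t,\alpha)$ be the trajectory of $Q$ that starts at the point of $[0,s_0]$ where $A_0=\alpha$. Let $X^-(t,\beta)$ be the trajectory of $-Q$ that starts at the point of $[s_0,S]$ where $B_0=\beta$. Then
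\[
A(t,X^+(t,\alpha))=\alpha,\qquad B(t,X^-(t,\beta))=\beta .
\]
The map $X^+$ is nondecreasing in $t$, and it is continuous and increasing in $\alpha$. The map $X^-$ is nonincreasing in $t$, and it is continuous and decreasing in $\beta$.

For radial densities, $F$ is the outward field of length $Q/(2\pi|x|)$, so $\dv(\rho F)=\p_s(Q\rho)$. Equation \eqref{crs} then becomes
\begin{equation}\label{crsr}
\p_tQ+|\p_sQ|\,Q=0 .
\end{equation}

\begin{lem}\label{props}
The map $\Phi\mapsto\mu^\Phi$ is injective. If $\Phi=\alpha\beta$, then $\rho_+=B\p_sA$ and $\rho_-=-A\p_sB$ solve \eqref{two}--\eqref{lang}, and \eqref{crsr} fails on every interval $(0,T)$. If $\Phi=\min(\alpha,\beta)$, then \eqref{crsr} holds. If $\Phi=(\alpha+\beta-1)_+$, then $\p_sA$ and $-\p_sB$ solve \eqref{two} with $q=0$.
\end{lem}

\begin{proof}
The function $\mu^\Phi$ determines $Q$, hence also $A$ and $B$. Suppose that $\Phi(\alpha,\beta)>0$. As long as $X^+(t,\alpha)<X^-(t,\beta)$, the first of these points moves with speed at least $\Phi(\alpha,\beta)$. So they meet, and at the meeting point $(A,B)=(\alpha,\beta)$ and $Q=\Phi(\alpha,\beta)$. Two copulas with the same $\mu^\Phi$ therefore agree wherever either is positive, and so they are equal.

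Let $\Phi=\alpha\beta$. In the sense of distributions,
\[
\p_t\rho_++\p_s(Q\rho_+)=\p_t(B\p_sA)-\p_s(B\p_tA)=\p_tB\,\p_sA-\p_sB\,\p_tA=-2\rho_+\rho_- .
\]
The computation for $\rho_-$ is the same. The mass of $\rho_+$ is $\int_0^1B(t,X^+(t,\alpha))\,d\alpha$. It is less than $1$ for $t>0$, because $X^+(t,1)>s_0>X^-(t,1)$. So $\rho_+\rho_-$ does not vanish identically on any interval $(0,T)$. Since $\p_tQ=-(\rho_++\rho_-)Q$ and $\p_sQ=\rho_+-\rho_-$, equation \eqref{crsr} fails.

Let $\Phi=\min(\alpha,\beta)$. Then \eqref{crsr} is immediate where $A\ne B$. Almost everywhere on $\{A=B\}$ we have $\p_sA=\p_sB$, so both vanish and \eqref{crsr} holds there too.

In the last case $Q=A+B-1$ on $(0,S)$, since $Q>0$ there. It suffices to differentiate \eqref{ab} in $s$.
\end{proof}

\subsection{The limit of the sheets}

\begin{prop}\label{limit}
Suppose that $\Phi_{\sigma_M}\to\Phi$ uniformly. For the sheet processes with matchings $\sigma_M$, we have $Q^M\to Q$ uniformly on $[0,T]\times\R$ for every $T$. If $\Phi=\alpha\beta$, then at each time the positive and negative sheet measures converge weakly to $B\p_sA$ and $-A\p_sB$.
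\end{prop}

\begin{proof}
Write $\sigma=\sigma_M$ and $\eta=\|\Phi_\sigma-\Phi\|_\infty+1/M$. Let $\delta=\delta(t)$ be the supremum of $|s_i^\pm(t')-X^\pm(t',\alpha_i)|$, over all sheets and all times $t'\le t$ up to their removal. Then $\delta(0)=0$. We estimate $Q^M$ by means of \eqref{straddle}, at a point $s$ that carries no sheet.

A pair counted in \eqref{straddle} satisfies $X^+(t,\alpha_i)<s+\delta$ and $X^-(t,\alpha_{\sigma(i)})>s-\delta$. Hence
\[
\alpha_i\le A(t,s+\delta),\qquad\alpha_{\sigma(i)}\le B(t,s-\delta).
\]
Conversely, suppose that $\alpha_i<A(t,s-\delta)$ and $\alpha_{\sigma(i)}<B(t,s+\delta)$. Then $X^+(\cdot,\alpha_i)<s-\delta$ and $X^-(\cdot,\alpha_{\sigma(i)})>s+\delta$ at time $t$. By monotonicity, the same holds at all earlier times. So the two sheets have not met, and they are counted in \eqref{straddle}. Therefore
\[
\Phi\big(A(t,s-\delta),B(t,s+\delta)\big)-\eta\le Q^M(t,s)\le\Phi\big(A(t,s+\delta),B(t,s-\delta)\big)+\eta .
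\]
By Proposition \ref{exist}, $|Q^M-Q|\le2\Lambda e^{\Lambda t}\delta+\eta$. The velocity of a sheet is $\pm$ an average of one-sided values of $Q^M$, and $Q$ is Lipschitz. So $\delta(t)\le C_T\int_0^t(\delta+\eta)$ on $[0,T]$. Gronwall's lemma gives $\delta\le C_T\eta\to0$, which proves the first assertion.

By the same reasoning, the pair $(i,\sigma(i))$ survives if
\[
X^-(t,\alpha_{\sigma(i)})-X^+(t,\alpha_i)>2\delta,
\]
and it has been removed if this difference is less than $-2\delta$. If $\Phi=\alpha\beta$, the points $(\alpha_i,\alpha_{\sigma(i)})$ equidistribute in the unit square. The set $\{X^+(t,\alpha)=X^-(t,\beta)\}$ has zero area. So for continuous $\phi$, the integral of $\phi$ against the positive sheet measure tends to
\[
\iint_{\{X^+(t,\alpha)<X^-(t,\beta)\}}\phi(X^+(t,\alpha))\,d\alpha\,d\beta=\int\phi\,B\,\p_sA\,ds .
\]
The negative sheets are treated in the same way.
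\end{proof}

\end{document}
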